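\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\begin{document}

\title{Expanding polynomials: An elementary proof of the Elekes--R\'onyai theorem in $d$ variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the following theorem of Raz and Shem Tov. If a complex polynomial $f$ involves $d\ge3$ variables, then either it takes $\Omega(n^{3/2})$ values on every product of $d$ sets of size $n$, or it can be written as
$$
h(p_1(x_1)+\cdots+p_d(x_d))\qquad\text{or}\qquad h(p_1(x_1)\cdots p_d(x_d))
$$
with univariate polynomials $h,p_1,\ldots,p_d$, which are real when $f$ is real. The proof uses linear algebra, unique factorization, the Schwartz--Zippel lemma and B\'ezout's inequality in the plane. It needs no incidence theorem and no complex analysis, and it gives the explicit lower bound $\frac1{25}(n/\deg f)^{3/2}$.
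\end{abstract}

\section{Introduction}

Suppose that a real polynomial $f(x,y)$ is neither of the form $h(p(x)+q(y))$ nor of the form $h(p(x)q(y))$. A theorem of Elekes and R\'onyai~\cite{ER} says that the number of values of $f$ on an $n\times n$ Cartesian product then grows faster than linearly in $n$. The lower bound was raised to $\Omega(n^{4/3})$ by Raz, Sharir and Solymosi~\cite{RSS}, and to $\Omega(n^{3/2})$ by Solymosi and Zahl~\cite{SZ}. For real polynomials in three variables the bound $\Omega(n^{3/2})$ is due to Raz, Sharir and de Zeeuw~\cite{RSdZ}. Raz and Shem Tov~\cite{RST} obtained it for every $d\ge3$, over both $\R$ and $\C$.

The purpose of this paper is to give a simpler proof of the last result. The cases $K=\C$ and $K=\R$ of the following statement together give \cite[Theorem~1.1]{RST}.

\begin{thm}\label{main}
Let $K$ be a subfield of $\C$ and let $d\ge3$. Let $f\in K[x_1,\ldots,x_d]$ have degree $\delta$, and suppose that none of its first partial derivatives is the zero polynomial. Then at least one of the following is true.\\
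(i) For all $n\ge1$ and all $n$-element sets $A_1,\ldots,A_d\subset\C$,
$$
|f(A_1\times\cdots\times A_d)|\ge\tfrac1{25}\,(n/\delta)^{3/2}.
$$
(ii) There are univariate polynomials $h,p_1,\ldots,p_d$ over $K$ such that
$$
f=h(p_1(x_1)+\cdots+p_d(x_d))\qquad\text{or}\qquad f=h(p_1(x_1)\cdots p_d(x_d)).
$$
\end{thm}

\medskip
\noindent{\it Remark.} The proof in \cite{RST} has two substantial inputs. The bound comes from the analysis of the four-dimensional Elekes--Szab\'o problem in \cite{RSdZ}. That analysis rests on the complex incidence theorem of Solymosi and de Zeeuw~\cite{SdZ}, and so on polynomial partitioning. The special forms come from an analytic argument of Tao~\cite{Tao}, extended to $d$ variables with the theorems of Liouville, Rouch\'e and Picard, and followed by a separate treatment of real coefficients.

More recently, Jahn and Raz~\cite{JR} attached a rank $r$ to a real polynomial. For $r\ge2$ and real sets they deduced the bound $\Omega(n^{(5r-4)/(2r)-\varepsilon})$ from an incidence theorem of Sharir and Zahl. This is stronger than (i) when $r\ge3$. For $r=1$ they obtain the special forms by quoting the analytic part of \cite{RST}. None of these results is used below.

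\paragraph{Sketch of Proof.}
Write $f_i=\partial_if=\partial f/\partial x_i$. We ask whether some ratio $f_j/f_k$ depends on a third variable $x_i$. The same case distinction underlies \cite{RST} and \cite{JR}.

Suppose that one does. After fixing the other variables we have a polynomial $f(x,y,z)$, which takes, say, $N$ values on $A\times B\times C$. A dimension count gives a polynomial $F$, of degree at most $n/2$ in $x$ and $O(N)$ in $y,z$, that vanishes on the level curves of $f(a,y,z)$ at these $N$ values, for almost all $a\in A$. The derivatives of $F$ along the curves vanish there too. The first $\Omega(n)$ of them have small degree in $x$, so at each point of $B\times C$ they vanish identically in $x$. Thus, for generic $x$, the plane curve $F=0$ has contact of order $\Omega(n)$ with level curves of $f$ at $n^2$ points. B\'ezout's inequality then gives $n^3=O(N^2)$.

This mechanism is not ours. It is the polynomial method by which Lewko~\cite{Lew} proved the Szemer\'edi--Trotter theorem over arbitrary fields (see Miao and Xie~\cite{MX} for an independent approach). Interpolation on algebraic curves, the tangent derivation and the passage to a generic parameter all appear in Le Quang-Ham's point--curve analogue~\cite{Le}. Here we apply the method to $f$ directly, without setting up an incidence problem. All degenerate situations are then controlled by the numerator of $\partial_x(f_y/f_z)$.

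Suppose instead that no ratio depends on a third variable. Then there are univariate rational functions $s_i$ such that the derivations $s_i(x_i)\partial_i$ all agree on $f$. Call their common action $\xi$. A comparison of degrees shows that, after scaling, $f$ is annihilated either by $\xi^{m+1}$ or by $\xi(\xi-1)\cdots(\xi-m)$, for some $m$. The first case gives the additive form and the second the multiplicative form. This argument replaces all of the complex analysis, and we are not aware of an earlier appearance of it. It works over $K$, so real coefficients need no extra attention.

\section{Proof of main result}
\subsection{Three main lemmas}

We keep the three-part division of \cite{RST}, and prove each part from scratch. The first lemma, proved in Section~\ref{sec:count}, contains all of the counting. Subscripts $x,y,z$ denote partial derivatives.

\begin{lem}\label{count}
Let $f\in\C[x,y,z]$ have degree at most $\delta$, and suppose that
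$$
W:=f_zf_{xy}-f_yf_{xz}
$$
is not the zero polynomial. If $A,B,C\subset\C$ each have $n\ge8\delta$ elements, then $|f(A\times B\times C)|\ge\frac1{25}(n/\delta)^{3/2}$.
\end{lem}

The second lemma separates the variables. It is essentially contained in \cite{RST} and in \cite{JR}; Section~\ref{sec:sep} gives a proof in a few lines.

\begin{lem}\label{sep}
Let $f$ be as in Theorem~\ref{main}, and suppose that $\partial_i(f_j/f_k)=0$ whenever $i,j,k$ are distinct. Then there are nonzero rational functions $s_i\in K(x_i)$ such that
\begin{equation}\label{de}
s_1f_1=s_2f_2=\cdots=s_df_d.
\end{equation}
\end{lem}

The third lemma solves these equations. Over $\C$ and $\R$ its statement is that of \cite[Lemma~2.3]{RST}, and the case $d=2$ goes back to Tao~\cite{Tao}. Our algebraic proof is in Section~\ref{sec:forms}.

\begin{lem}\label{forms}
Let $K$ be a subfield of $\C$ and let $d\ge2$. If a nonconstant $f\in K[x_1,\ldots,x_d]$ satisfies \eqref{de} for some nonzero $s_i\in K(x_i)$, then $f$ has one of the two forms in Theorem~\ref{main}(ii).
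\end{lem}

\subsection{Proof of Theorem~\ref{main}}

If $\partial_i(f_j/f_k)=0$ for all distinct $i,j,k$, then Lemmas~\ref{sep} and~\ref{forms} give (ii). Otherwise there are distinct $i,j,k$ for which the polynomial
$$
W=f_k\,\partial_if_j-f_j\,\partial_if_k=f_k^2\,\partial_i(f_j/f_k)
$$
is nonzero, and we prove (i). For $n<8\delta$ the claimed lower bound is less than $1$, so assume that $n\ge8\delta$. Since $\deg W\le2\delta<n$, Lemma~\ref{sz} provides a point $(a_1,\ldots,a_d)\in A_1\times\cdots\times A_d$ at which $W$ does not vanish. Substitute $x_l=a_l$ in $f$ for every $l\notin\{i,j,k\}$, and write $(x,y,z)$ for $(x_i,x_j,x_k)$. The resulting polynomial satisfies the hypothesis of Lemma~\ref{count}, and its values on $A_i\times A_j\times A_k$ belong to $f(A_1\times\cdots\times A_d)$. This gives (i). \qed

\section{Proof of Lemma~\ref{count}}\label{sec:count}
\subsection{Order of vanishing along a derivation}

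Let $\F$ be a field of characteristic zero, and let $Y=u\,\partial_y+v\,\partial_z$ with $u,v\in\F[y,z]$. For $q\in\F^2$ and $G\in\F[y,z]$, let $\ord_qG$ be the least $j\ge0$ with $(Y^jG)(q)\ne0$, or $\infty$ if there is no such $j$. Equivalently, $\ord_qG$ is the order in $t$ of the formal power series
$$
\phi_q(G)=\sum_{j\ge0}(Y^jG)(q)\,\frac{t^j}{j!}.
$$
By the Leibniz rule, $\phi_q:\F[y,z]\to\F[[t]]$ is a homomorphism of $\F$-algebras. Hence
\begin{equation}\label{add}
\ord_q(GH)=\ord_qG+\ord_qH.
\end{equation}
If $G$ divides $YG$, then by induction it divides every $Y^jG$. Therefore
\begin{equation}\label{inv}
G\mid YG\ \text{ and }\ G(q)=0\quad\Longrightarrow\quad\ord_qG=\infty.
\end{equation}

\begin{lem}\label{mult}
Let $G,H\in\F[y,z]$ be coprime, of degrees at most $\alpha$ and $\beta$, and let $\mu$ be a positive integer. Let $S\subset\F^2$ be a finite set that contains no common zero of $u$ and $v$. If $\ord_qG\ge\mu$ and $\ord_qH\ge\mu$ for all $q\in S$, then $\mu|S|\le\alpha\beta$.
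\end{lem}

\begin{proof}
Let $q=(b,c)\in S$. One of the series $\phi_q(y-b)=u(q)t+\cdots$ and $\phi_q(z-c)=v(q)t+\cdots$ has order exactly $1$, so its powers span $\F[[t]]/(t^\mu)$. Thus $\phi_q$ induces a surjection $\F[y,z]\to\F[[t]]/(t^\mu)$. Its kernel contains $G$, $H$, $(y-b)^\mu$ and $(z-c)^\mu$. The last two elements show that the kernels for distinct points of $S$ are comaximal. By the Chinese remainder theorem, $\F[y,z]/(G,H)$ maps onto a space of dimension $\mu|S|$. Now apply B\'ezout's inequality (Lemma~\ref{bezout}).
\end{proof}

\subsection{Proof of Lemma~\ref{count}}

Put
$$
D=f(A\times B\times C),\qquad N=|D|,\qquad L=4\delta N,\qquad \mu=\lfloor n/(2\delta)\rfloor-1.
$$
Since $n\ge8\delta$, we have $\mu\ge n/(4\delta)$. We use the derivation
$$
Y=f_z\,\partial_y-f_y\,\partial_z,\qquad\text{for which}\qquad Yx=Yf=0,\quad Yf_x=W.
$$

\paragraph{Step 1: an auxiliary polynomial.}
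Let $A'$ be the set of $a\in A$ for which $f(a,y,z)$ is nonconstant. As $W\ne0$, one of $f_y,f_z$ is nonzero. It has degree less than $\delta$ and is divisible by $x-a$ for every $a\in A\setminus A'$. So $|A'|>n-\delta$.

For $a\in A'$, the polynomial $U_a=\prod_{w\in D}(f(a,y,z)-w)$ is nonzero and has degree at most $\delta N$. Among the polynomials in $y,z$ of degree at most $L$, its multiples form a subspace of codimension at most
$$
\binom{L+2}2-\binom{L-\delta N+2}2\le\delta N(L+1).
$$
The polynomials in $\C[x,y,z]$ of degree at most $n/2$ in $x$, and of total degree at most $L$ in $y,z$, form a space of dimension
$$
(\lfloor n/2\rfloor+1)\binom{L+2}2>\frac n2\cdot\frac{L(L+1)}2=n\,\delta N(L+1).
$$
So this space contains some $F_0\ne0$ such that $U_a$ divides $F_0(a,y,z)$ for all $a\in A'$. Let $F$ be the product of the distinct irreducible factors of $F_0$. Then $F$ is squarefree, it obeys the same degree bounds, and $F_0$ divides a power of $F$.

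\paragraph{Step 2: high order of vanishing.}
We show that
\begin{equation}\label{high}
(Y^jF)(x,q)=0\ \text{ in }\C[x],\qquad\text{for all }q\in B\times C\text{ and }0\le j\le\mu.
\end{equation}
Fix $q\in B\times C$, and let $a\in A'$. Since $Y$ does not differentiate in $x$, the substitution $x=a$ turns it into a derivation $Y_a$ of $\C[y,z]$, with $(Y^jF)(a,y,z)=Y_a^j(F(a,y,z))$. The polynomial $f(a,y,z)-f(a,q)$ vanishes at $q$ and is annihilated by $Y_a$, so it has infinite order at $q$ along $Y_a$. It divides $U_a$, because $f(a,q)\in D$, and hence it divides a power of $F(a,y,z)$. By \eqref{add}, $F(a,y,z)$ has infinite order at $q$ as well. That is, $(Y^jF)(a,q)=0$ for every $j$.

Each application of $Y$ raises the degree in $x$ by at most $\delta$. So for $j\le\mu$ the polynomial $(Y^jF)(x,q)$ has degree at most $n/2+\mu\delta\le n-\delta<|A'|$. As it vanishes on $A'$, it is zero.

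\paragraph{Step 3: applying B\'ezout's inequality.}
From now on we work in $\F[y,z]$ with $\F=\C(x)$. Degrees, divisibility and orders refer to this ring, and the value of a polynomial at a point of $B\times C$ is an element of $\F$. By Gauss's lemma $F$ is still squarefree. By \eqref{high}, both $F$ and $YF$ have order at least $\mu$ at every point of $B\times C$.

Let $Q=\{q\in B\times C: W(q)\ne0\}$. Lemma~\ref{sz} gives
$$
|Q|\ge n^2-2\delta n\ge\tfrac34n^2.
$$
A common zero of $f_y$ and $f_z$ is a zero of $W$, so Lemma~\ref{mult} may be used with any $S\subset Q$.

Let $E=\gcd(F,YF)$. The polynomials $F/E$ and $(YF)/E$ are coprime, of degrees at most $L$ and $L+\delta\le2L$. By \eqref{add}, both have order at least $\mu$ at each $q\in Q$ with $E(q)\ne0$. Lemma~\ref{mult} gives
\begin{equation}\label{off}
|\{q\in Q: E(q)\ne0\}|\le2L^2/\mu\le8\delta L^2/n.
\end{equation}

\paragraph{Step 4: the common factor.}
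Let $P$ be an irreducible factor of $E$, and let $S=\{q\in Q:P(q)=0\}$. We claim that $|S|\le\delta\deg P$. We may assume that $S$ contains a point $q_0$.

Write $F=PF_1$. Then $P$ divides $YF=F_1\,YP+P\,YF_1$. It does not divide $F_1$, since $F$ is squarefree, so it divides $YP$. By \eqref{inv}, both $P$ and $f-f(q_0)$ have infinite order at $q_0$. Lemma~\ref{mult}, applied to the single point $q_0$ with arbitrarily large order, shows that they are not coprime. Thus $P$ divides $f-f(q_0)$, and so
$$
f(x,q)=f(x,q_0)\qquad\text{for all }q\in S.
$$
The coordinates of $q$ and $q_0$ are complex numbers, so differentiating this identity in $x$ shows that $M:=f_x-f_x(q_0)$ vanishes on $S$. On the other hand $YM=W$ does not vanish at $q_0$, so $\ord_{q_0}M=1$. Since $\ord_{q_0}P=\infty$, it follows from \eqref{add} that $P$ does not divide $M$. Hence $P$ and $M$ are coprime and both vanish on $S$. The claim now follows from Lemma~\ref{mult}, applied with order $1$.

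Summing over the irreducible factors of $E$, we get
\begin{equation}\label{on}
|\{q\in Q: E(q)=0\}|\le\delta\deg E\le\delta L.
\end{equation}

Together, \eqref{off} and \eqref{on} give $\frac34n^2\le8\delta L^2/n+\delta L$. Write $N=\lambda(n/\delta)^{3/2}$, so that $L=4\lambda n^{3/2}\delta^{-1/2}$. Dividing by $n^2$ and using $n\ge8\delta$, we obtain
$$
\tfrac34\le128\lambda^2+4\lambda\sqrt{\delta/n}\le128\lambda^2+2\lambda.
$$
This forces $\lambda>\frac1{25}$. \qed

\section{Proof of Lemma~\ref{sep}}\label{sec:sep}

The hypothesis says that $f_j/f_k\in K(x_j,x_k)$ for all $j\ne k$. Since $K$ is infinite, we can choose $c\in K$ so that the substitution $x_d=c$ turns each $f_j$ into a nonzero polynomial $f_j^*$. For $j<d$ put $s_j=f_d^*/f_j^*$. This is the result of setting $x_d=c$ in $f_d/f_j\in K(x_j,x_d)$, so it is a nonzero element of $K(x_j)$.

For $j,k<d$ the ratio $f_j/f_k$ does not involve $x_d$, so it equals $f_j^*/f_k^*=s_k/s_j$. Hence $s_1f_1=\cdots=s_{d-1}f_{d-1}$. Since $d\ge3$, we may now define
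$$
s_d=s_1f_1/f_d=s_2f_2/f_d.
$$
This function is nonzero and lies in $K(x_1,x_d)\cap K(x_2,x_d)=K(x_d)$, and \eqref{de} holds. \qed

\section{Proof of Lemma~\ref{forms}}\label{sec:forms}
\subsection{An equation with constant coefficients}

Consider the derivations $\xi_i=s_i\partial_i$ of $K(x_1,\ldots,x_d)$. They commute, because $s_i$ involves only $x_i$. A rational function annihilated by all of them lies in $K$. Let
$$
R=\{g\in K[x_1,\ldots,x_d]:\ \xi_1g=\cdots=\xi_dg\},
$$
and for $g\in R$ write $\xi g$ for the common value. Then $R$ is a $K$-algebra containing $f$, and the kernel of $\xi$ on $R$ is $K$. In particular $\xi f\ne0$, so the degree $m$ of $f$ in $x_1$ is positive.

\begin{clm}\label{ode}
The operator $\xi$ maps $R$ into $R$. After multiplying all the $s_i$ by the same nonzero element of $K$, we have
$$
\xi(\xi-\sigma)(\xi-2\sigma)\cdots(\xi-m\sigma)f=0\qquad\text{for some }\sigma\in\{0,1\}.
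$$
\end{clm}

\begin{proof}
Let $g\in R$. Since $\xi g=s_1\partial_1g=s_2\partial_2g$, the reduced denominator of $\xi g$ divides both a nonzero polynomial in $x_1$ and a nonzero polynomial in $x_2$. So $\xi g$ is a polynomial. It lies in $R$ because $\xi_i(\xi g)=\xi_i\xi_jg=\xi_j\xi_ig=\xi_j(\xi g)$ for all $i,j$.

For a rational function, let $\deg_1$ denote the degree in $x_1$ of its numerator minus that of its denominator, with $\deg_10=-\infty$. Then
$$
\deg_1s_1+m-1=\deg_1(s_1f_1)=\deg_1(s_2f_2)\le m,
$$
so $\deg_1s_1\le1$. After scaling we may therefore write $s_1=\sigma x_1+\rho$, where $\sigma\in\{0,1\}$ and $\deg_1\rho\le0$. If $g\in R$ and $\deg_1g\le k$, then
$$
(\xi-k\sigma)g=\sigma\,(x_1\partial_1g-kg)+\rho\,\partial_1g
$$
is an element of $R$ with $\deg_1\le k-1$. Starting from $f$, apply this with $k=m,m-1,\ldots,0$. The result is a polynomial of negative degree, that is, zero.
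\end{proof}

\subsection{Proof of Lemma~\ref{forms}}

\paragraph{The additive case: $\sigma=0$.}
Here $\xi^{m+1}f=0$, and we use the standard slice argument for locally nilpotent derivations (see \cite{Fre}). Let $l\ge1$ be the largest integer with $\xi^lf\ne0$. Then $\xi^lf$ is a nonzero constant, so $T=(\xi^{l-1}f)/(\xi^lf)$ belongs to $R$ and satisfies $\xi T=1$. Thus $\partial_iT=1/s_i$ involves only $x_i$, for every $i$. So no monomial of $T$ contains two different variables, and
$$
T=p_1(x_1)+\cdots+p_d(x_d)
$$
with polynomials $p_i$ over $K$.

If $g\in R$ and $\xi g\in K[T]$, then $g\in K[T]$. Indeed, we can write $\xi g=h'(T)$ for some polynomial $h$ over $K$. Then $\xi(g-h(T))=0$, so $g-h(T)\in K$. Applying this in turn to $g=\xi^{l-1}f,\ldots,\xi f,f$ shows that $f\in K[T]$.

\paragraph{The multiplicative case: $\sigma=1$.}
Now $f$ is annihilated by a polynomial in $\xi$ with the distinct roots $0,1,\ldots,m$. By linear algebra in the $K$-vector space $R$,
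$$
f=g_0+g_1+\cdots+g_m,\qquad\text{where }g_k\in R\text{ and }\xi g_k=kg_k.
$$
The term $g_0$ is constant, so the set $J=\{k\ge1:g_k\ne0\}$ is nonempty. Write its greatest common divisor as $e=\sum_{k\in J}\nu_kk$ with integers $\nu_k$, and consider the nonzero rational function
$$
T=\prod_{k\in J}g_k^{\nu_k}.
$$
It satisfies $\xi_iT=eT$ for all $i$. For $k\in J$, every $\xi_i$ therefore annihilates $g_k/T^{k/e}$, so $g_k=c_kT^{k/e}$ with $c_k\in K\setminus\{0\}$. In particular a positive power of $T$ is a polynomial, and by unique factorization so is $T$. Moreover
$$
f=g_0+\sum_{k\in J}c_kT^{k/e}\in K[T].
$$

It remains to factor $T$. Choose $a\in K^d$ with $T(a)\ne0$. Let $p_i(x_i)$ be the nonzero polynomial obtained from $T$ by setting $x_j=a_j$ for all $j\ne i$. The same substitution in the identity $s_i\partial_iT=eT$ gives $\xi_ip_i=ep_i$. Hence every $\xi_i$ annihilates $T/(p_1\cdots p_d)$, and this quotient lies in $K$. Absorbing it into $p_1$, we get $T=p_1(x_1)\cdots p_d(x_d)$. \qed

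\appendix

\section{Two standard facts about polynomials}

Here $\F$ is any field.

\begin{lem}[Schwartz--Zippel, see \cite{Sch}]\label{sz}
If $A_1,\ldots,A_d\subset\F$ each have $n$ elements, then a nonzero polynomial in $\F[x_1,\ldots,x_d]$ of degree at most $\alpha$ has at most $\alpha n^{d-1}$ zeros in $A_1\times\cdots\times A_d$.
\end{lem}

\begin{lem}[B\'ezout's inequality]\label{bezout}
If $G,H\in\F[y,z]$ are coprime, of degrees at most $\alpha$ and $\beta$, then $\dim_\F\F[y,z]/(G,H)\le\alpha\beta$.
\end{lem}

\begin{proof}
We recall the classical argument. If one of $G,H$ is zero, then the other is a nonzero constant and the quotient is zero. So we may assume that both are nonzero, of degrees exactly $\alpha$ and $\beta$. Let $V_s$ be the space of polynomials of degree at most $s$, and take $s\ge\alpha+\beta$. By coprimality, the map $V_{s-\alpha}\oplus V_{s-\beta}\to V_s$ given by $(U_1,U_2)\mapsto U_1G+U_2H$ has kernel $\{(UH,-UG):U\in V_{s-\alpha-\beta}\}$. Its image therefore has codimension
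$$
\binom{s+2}2-\binom{s-\alpha+2}2-\binom{s-\beta+2}2+\binom{s-\alpha-\beta+2}2=\alpha\beta.
$$
So the image of $V_s$ in $\F[y,z]/(G,H)$ has dimension at most $\alpha\beta$ for all large $s$, and the lemma follows.
\end{proof}

\end{document}
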